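\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks = true, citecolor = black]{hyperref}

\title{The exact integrability of projections of Frostman measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\spt}{\operatorname{spt}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{abstract} Let $t \in (1,2)$ and $p = 2/(2 - t)$. Under a monotonicity assumption on $\Phi$, I show that almost all orthogonal projections of every planar $t$-Frostman measure lie in the Orlicz space $L^{\Phi}$ if and only if
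\begin{displaymath} \int_{1}^{\infty} \Phi(u)^{2 - t} \, p^{-\log^{*} u} \, \frac{du}{u^{3}} < \infty, \end{displaymath}
where $\log^{*}$ is the iterated logarithm. If the integral diverges, there is an Ahlfors $t$-regular measure with no projection in $L^{\Phi}$. \end{abstract}

\maketitle

\section{Introduction}

Fix $t \in (1,2)$, and write $p := 2/(2 - t)$ throughout. By a \emph{$t$-Frostman measure} I mean a compactly supported Borel measure $\mu$ on $\R^{2}$ with $\mu(B(z,r)) \leq Cr^{t}$ for all discs $B(z,r)$. It is \emph{Ahlfors $t$-regular} if also $\mu(B(z,r)) \geq C^{-1}r^{t}$ for $z \in \spt \mu$ and $r \leq 1$. The orthogonal projection with kernel spanned by $\theta \in S^{1}$ is written $\pi_{\theta}$, and its range is identified with $\R$.

Almost every projection of a $t$-Frostman measure has a density in $L^{2}$, by the work of Marstrand \cite{Mar} and Kaufman \cite{Ka}. Peres and Schlag \cite{PS} upgraded this to $L^{q}$ for all $q < p$ by Sobolev embedding, and asked whether that range is optimal. Orponen \cite{Or} proved that it is: for each $q > p$ he built a $t$-Frostman measure with no projection in $L^{q}$. The case $q = p$ was settled recently by Vergara \cite{Ve} and Yi \cite{Yi}. Their measures have no projection even in weak $L^{p}$, and Yi's is Ahlfors regular.

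The true integrability therefore lies between weak $L^{p}$ and $\bigcap_{q < p} L^{q}$, and this paper locates it. Logarithms are to base $2$, and $\log^{*} u$ is the number of times $\log$ must be applied to $u$ to reach a number $\leq 1$. Let $\Phi \colon [0,\infty) \to [0,\infty)$ be continuous with $\Phi(0) = 0$, and assume that for large $u$,
\begin{equation}\label{mono} \Phi(u)/u \text{ is positive and non-decreasing, and } \Phi(u)/u^{p} \text{ is non-increasing.} \end{equation}
Write $\nu \in L^{\Phi}$ if the measure $\nu$ has a density $f$ with $\int \Phi(f) < \infty$.

\begin{thm}\label{thm:main} Consider the integral
\begin{equation}\label{test} \int_{1}^{\infty} \Phi(u)^{2 - t} \, p^{-\log^{*} u} \, \frac{du}{u^{3}}. \end{equation}
\begin{itemize}
\item[(a)] If it converges and $\mu$ is $t$-Frostman, then $\pi_{\theta}\mu \in L^{\Phi}$ for almost every $\theta \in S^{1}$.
\item[(b)] If it diverges, there is an Ahlfors $t$-regular probability measure $\mu$ on $[0,1]^{2}$ such that $\pi_{\theta}\mu \notin L^{\Phi}$ for every $\theta \in S^{1}$.
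\end{itemize}
\end{thm}

For $\Phi(u) = u^{p}(\log (2 + u))^{-\beta}$, the integral converges exactly when $\beta > 1/(2 - t)$. On bounded sets this Orlicz space contains weak $L^{p}$ as soon as $\beta > 1$, so (b) is strictly stronger than the counterexamples quoted above.

The $L^{2}$ estimate behind the Sobolev argument yields (a) only with the factor $p^{-\log^{*} u}$ left out of \eqref{test}, and that condition is not necessary. Indeed, let $\Phi(u) = u^{p}(\ln u \cdot \ln\ln u \cdots)^{-p/2}$, where the product runs over the iterated natural logarithms exceeding $1$. Then \eqref{test} converges, but it diverges without the factor.

The same dichotomy governs the mass of a single strip.

\begin{thm}\label{thm:strips} Let $\varphi \colon (0,1] \to [1,\infty)$ be non-increasing, and set
\begin{displaymath} N_{\varphi}(\nu) := \limsup_{r \to 0} \, \sup_{x \in \R} \frac{\nu([x,x + r])}{r^{t/2}\varphi(r)}, \qquad \mathfrak{J}(\varphi) := \int_{0}^{1} \frac{p^{-\log^{*}(1/r)}}{\varphi(r)^{2}} \, \frac{dr}{r}. \end{displaymath}
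\begin{itemize}
\item[(a)] If $\mathfrak{J}(\varphi) < \infty$ and $\mu$ is $t$-Frostman, then $N_{\varphi}(\pi_{\theta}\mu) = 0$ for almost every $\theta$.
\item[(b)] If $\mathfrak{J}(\varphi) = \infty$, there is an Ahlfors $t$-regular probability measure $\mu$ on $[0,1]^{2}$ with $N_{\varphi}(\pi_{\theta}\mu) = \infty$ for every $\theta$.
\end{itemize}
\end{thm}

The quantitative form of the positive results is the following endpoint estimate. Its dependence on $U$ is optimal, see Remark \ref{rem:sharp}.

\begin{thm}\label{thm:weak} Let $\mu$ be supported on $[0,1]^{2}$, with $\mu(B(z,r)) \leq r^{t}$ for all discs. Then
\begin{displaymath} \mathcal{H}^{1}(\{\theta \in S^{1} : \|\min\{\pi_{\theta}\mu,U\}\|_{L^{p}} > \Lambda\}) \lesssim \frac{\log U}{p^{\log^{*} U}} \cdot \frac{1}{\Lambda^{2}}, \qquad U \geq 2, \ \Lambda > 0. \end{displaymath}
\end{thm}

Here is the informal reason for $\log^{*}$. If all the mass is arranged in sticks of width $\delta$ and length $\lambda\delta^{1/p}$, one gets strips of mass $\lambda\delta^{t/2}$ in a set of directions of measure $\lambda^{-2}$. To reach all directions, the same mass has to be reused at $\lambda^{2}$ scales, pointing somewhere new each time. But turning takes time: after $\tau$ useful scales, the sticks can only leave the directions already visited by idling for $(p - 1)\tau$ further scales. This factor $p$ is lost once for each level of an exponential tower.

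Section \ref{s:lower} contains a construction that loses no more than this, and Section \ref{s:upper} shows that no measure does better. The theorems are assembled in Section \ref{s:proofs}.

\subsection{Related work and open problems} Sticks were introduced to this problem in \cite{Or}. Treating different arcs of directions in different generations is the device of \cite{Ve,Yi}, and tilting the rows of a product Cantor set while keeping it Ahlfors regular appears in \cite{Yi}. The new ingredient in the construction is the recursion of Section \ref{s:recursion}. The upper bound uses C\'ordoba's $L^{2}$ argument \cite{Co}, Wolff's two-ends reduction \cite{Wo}, and one deep input, the two-ends Furstenberg inequality of Wang and Wu \cite{WW}, which rests on \cite{OS,RW}. An exact integral test for a different question, positive length of projections, is due to Peres and Solomyak \cite{PSo}. For norms which also integrate over the direction, see \cite{DOV,Liu,Yi,Yi2}.

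I do not treat functions $\Phi$ for which \eqref{mono} fails. Part (b) of Theorem \ref{thm:main} extends to projections onto lines in $\R^{d}$ by embedding the plane, but I have not proved (a) in that setting.

\subsection*{Notation} Implicit constants depend only on $t$, and in Section \ref{s:proofs} also on $\Phi$ where it occurs. I write $|\cdot|$ for Lebesgue measure on $\R$, and
\begin{displaymath} F(T) := Tp^{-\log^{*} T}, \qquad \Pi_{s}(x,y) := y - sx, \quad s \in [-1,1]. \end{displaymath}
If $\theta$ is parallel to $(1,s)$, then $\pi_{\theta} = \pm (1 + s^{2})^{-1/2}\Pi_{s}$. The remaining directions are obtained by swapping the coordinates, so it will be enough to study $\Pi_{s}$. Note that $t/2 = 1 - 1/p = t - 1 + 1/p$.

\section{A discretised counterpart of Theorem \ref{thm:main}(b)}\label{s:lower}

Set $\rho := 2^{-1/(t - 1)} \in (0,\tfrac{1}{2})$ and $\gamma := (1 - 2\rho)/3$.

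\begin{definition}[Sticks and configurations] A \emph{stick of level $k$} is a parallelogram
\begin{displaymath} S = \{(x,y) : x \in I, \ b \leq y - sx \leq b + \rho^{k}\}, \end{displaymath}
where the \emph{base} $I \subset [0,1]$ is a closed dyadic interval and the \emph{slope} $s$ lies in $[-1,1]$. Its \emph{mass} is $m(S) := 2^{-k}|I|$. To \emph{refine} a family of sticks is to apply the following operations, both of which preserve total mass.
\begin{itemize}
\item \emph{Cut.} Replace $S$ by its parts above the dyadic subintervals of $I$ of a fixed length $\ell \geq \gamma\rho^{k + 1}/2$.
\item \emph{Split.} Choose $s_{1},s_{2} \in [-1,1]$ with $|s_{i} - s| \leq \gamma\rho^{k}/|I|$. Replace $S$ by two sticks of level $k + 1$ inside $S$, with base $I$ and slopes $s_{1},s_{2}$, at vertical distance $\geq \gamma\rho^{k}$ from each other. There is room for this, because $2(\rho + \gamma) + \gamma = 1$.
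\end{itemize}
A \emph{configuration of level $k$} is a family of level $k$ sticks obtained by refining $\{[0,1]^{2}\}$. \end{definition}

Fix an even integer $Q \geq 4p$.

\begin{proposition}\label{prop:block} There is $c_{0} > 0$ such that the following holds whenever $T$ is a sufficiently large power of $Q$. Let $1 \leq \lambda \leq T$, and let $J \subset [-1,1]$ be a closed interval with $|J| \leq c_{0}F(T)\lambda^{-2}$. Then any configuration of level $T/Q$ can be refined to a configuration of level $T$ with this property: for every $s \in J$, some stick $S$ of a level $k \in [T/2,T]$ appearing in the process satisfies
\begin{equation}\label{served} m(S) \geq \tfrac{1}{2}\lambda\rho^{kt/2} \quad \text{and} \quad |\Pi_{s}(S)| \lesssim \rho^{k}. \end{equation}
\end{proposition}

\subsection{Turning the sticks} Fix $\lambda \geq 1$. For levels $k$ with $\lambda\rho^{k/p} \leq 1$, let $\ell_{k}$ be the largest power of $2$ not exceeding $\lambda\rho^{k/p}$. A stick of level $k$ is \emph{standard} if its base has length $\ell_{k}$. Its mass is then $m_{k} := 2^{-k}\ell_{k}$. With $a_{k} := m_{k}/\lambda^{2}$, we have
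\begin{equation}\label{numbers} m_{k} \geq \tfrac{1}{2}\lambda\rho^{kt/2} \quad \text{and} \quad a_{k}\ell_{j} \leq \rho^{k + (j - k)/p}, \qquad j \geq k. \end{equation}
A \emph{$(W,D)$-task of level $k$} is a triple $(S,J,\Omega)$ in which $S$ is a standard stick of level $k$, the sets $J \subset \Omega \subset [-1,1]$ are closed intervals (possibly points), the slope of $S$ lies in $\Omega$, and
\begin{displaymath} |J| \leq Wa_{k}, \qquad |\Omega| \leq Da_{k}. \end{displaymath}

\begin{lemma}\label{lem:turn} There is $C_{0} \geq 1$ with the following property. Let $j > k$ and $W \geq 1$, and let $J \subset \Omega \subset [-1,1]$ be closed intervals. Let $\mathcal{S}$ be a finite family of level $k$ sticks with slopes in $\Omega$ and bases of length $\geq \ell_{j}$. Assume that
\begin{displaymath} |J| \leq W\lambda^{-2}\sum_{S \in \mathcal{S}} m(S) \quad \text{and} \quad |\Omega|\ell_{j} \leq \gamma\rho^{k}. \end{displaymath}
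Then $\mathcal{S}$ can be refined into standard sticks $S'$ of level $j$, each belonging to a $(W,(2W)^{C_{0}})$-task $(S',J',\Omega')$ with $\Omega' \subset \Omega$, such that the intervals $J'$ cover $J$. \end{lemma}

\begin{proof} Let $k' \in [k,j - 1]$ be the largest level with $|\Omega|\ell_{j} \leq \gamma\rho^{k'}$. Split down to level $k'$ without changing slopes, and then cut to length $\ell_{j}$. The cut is allowed: either $k' = j - 1$ and $\ell_{j} \geq \rho^{j}/2$, or $2\ell_{j} \geq |\Omega|\ell_{j} > \gamma\rho^{k' + 1}$.

Divide $J$ into equal intervals, one for each stick. Now split down to level $j$, always giving each child one half of its parent's interval. The interval of a level $i$ stick has length at most $2^{j - i}Wa_{j}$.

In the first of these splits, give each child a slope in its own interval; this is allowed by the choice of $k'$. Keep doing so in the splits from level $i$ to $i + 1$ as long as $(2\rho)^{j - i}W \leq \gamma$. This is allowed too, since parent and child then have slopes in the parent's interval, and by \eqref{numbers}
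\begin{displaymath} 2^{j - i}Wa_{j} \leq (2\rho)^{j - i}W\rho^{i}/\ell_{j} \leq \gamma\rho^{i}/\ell_{j}. \end{displaymath}
In the remaining splits, leave the slopes unchanged. Since $2\rho < 1$, there are $O(\log 2W)$ of them. For a stick $S'$ of level $j$, let $J'$ be its interval, and let $\Omega'$ be the interval of its last ancestor (possibly itself) whose slope was chosen by the first rule. Then $|\Omega'| \leq 2^{O(\log 2W)}Wa_{j}$. \end{proof}

\subsection{The recursion}\label{s:recursion} A standard stick of level $k$ \emph{serves} the slopes within $2^{C_{0}}a_{k}$ of its own. By \eqref{numbers}, it satisfies \eqref{served} for every slope $s$ that it serves.

A task $(S,J,\Omega)$ of level $k$ is \emph{completed in time $\tau$} if $S$ is refined into standard sticks of level $k + \tau$ with slopes in $\Omega$, and every $s \in J$ is served by some standard stick along the way (possibly $S$). The time can always be increased, by splitting and cutting without changing slopes. Let $\tau(W,D) \in \{0,1,\ldots,\infty\}$ be the least time sufficient for all $(W,D)$-tasks, for all $k$ and $\lambda$. Put $\tau(W) := \tau(W,(2W)^{C_{0}})$. These quantities are non-decreasing in $W$ and $D$, and $\tau(1) = 0$.

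\begin{claim}\label{c:time} We have $\tau(W) \lesssim Wp^{\log^{*} W}$ for $W \geq 1$. \end{claim}

\begin{proof} Suppose that the stick of a $(W,D)$-task $(S,J,\Omega)$ of level $k$, with $D \geq 1$, has been refined into standard sticks of level $k + \tau$ with slopes in $\Omega$. By \eqref{numbers}, the condition $|\Omega|\ell_{j} \leq \gamma\rho^{k + \tau}$ of Lemma \ref{lem:turn} holds for
\begin{equation}\label{wait} j = k + \lceil p\tau + C\log 2D \rceil, \end{equation}
where $C$ is a large constant. Taking $\tau = 0$, we obtain
\begin{equation}\label{rec1} \tau(W,D) \leq \tau(W) + O(\log 2D). \end{equation}

Next let $2 \leq i \leq L$ be integers, $D := (2LW)^{C_{0}}$, and let $(S,J,\Omega)$ be an $(iW,D)$-task of level $k$. Write $J = J_{1} \cup J_{2}$ with $|J_{1}| \leq Wa_{k}$ and $|J_{2}| \leq (i - 1)Wa_{k}$. First complete $(S,J_{1},\Omega)$ in time $\tau = \tau(W,D)$. The resulting sticks have total mass $m_{k} = \lambda^{2}a_{k}$. So Lemma \ref{lem:turn} applies to them and $J_{2}$, with $(i - 1)W$ in place of $W$ and with $j$ as in \eqref{wait}. It produces $((i - 1)W,D)$-tasks, which we then complete. Hence
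\begin{displaymath} \tau(iW,D) \leq p\,\tau(W,D) + O(\log 2D) + \tau((i - 1)W,D). \end{displaymath}
Summing over $i$ and using \eqref{rec1},
\begin{equation}\label{rec2} \tau(LW) \leq L\big(p\,\tau(W) + O(\log 2LW)\big). \end{equation}

Let $W_{0} := 1$ and $W_{n + 1} := 2^{W_{n}}$. By \eqref{rec2}, the ratios $\beta_{n} := \tau(W_{n})/W_{n}$ satisfy $\beta_{n + 1} \leq p\beta_{n} + O(1)$, so $\beta_{n} \lesssim p^{n}$. If $W_{n} < W \leq W_{n + 1}$, then $\log^{*} W = n + 1$, and \eqref{rec2} with $L = \lceil W/W_{n} \rceil$ gives $\tau(W) \leq \tau(LW_{n}) \lesssim Wp^{n}$. \end{proof}

\begin{proof}[Proof of Proposition \ref{prop:block}] Let $W := c_{0}F(T)$, so that $1 \leq W \leq T$ for large $T$. By Claim \ref{c:time}, $\tau(W) \leq T/2$ if $c_{0}$ is small. With $j := T/2$, we have
\begin{displaymath} \ell_{j} \leq T\rho^{2T/Q} \leq \gamma\rho^{T/Q + 1}/2 \end{displaymath}
for large $T$. Thus Lemma \ref{lem:turn} applies to the given configuration, which has total mass $1$, with $\Omega = [-1,1]$. Complete all the resulting tasks in time $T/2$. \end{proof}

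\section{A discretised counterpart of Theorem \ref{thm:main}(a)}\label{s:upper}

In this section $\mu$ is as in Theorem \ref{thm:weak}; in particular $\mu(\R^{2}) \leq 1$. If $R$ is a parallelogram of bounded slope, with vertical sides of length $h$ and horizontal extent $l \gtrsim h$, then covering $R$ by $h$-discs gives
\begin{equation}\label{par} \mu(R) \lesssim lh^{t - 1}. \end{equation}
Given $\lambda \geq 1$, we now use the dyadic analogues of the previous parameters:
\begin{equation}\label{params} \delta_{k} := 2^{-k}, \qquad \ell_{k} := \lambda\delta_{k}^{1/p}, \qquad a_{k} := \frac{\delta_{k}}{\ell_{k}} = \frac{\delta_{k}^{t/2}}{\lambda}, \qquad m_{k} := \ell_{k}\delta_{k}^{t - 1} = \lambda^{2}a_{k}. \end{equation}

\begin{proposition}\label{prop:upper} Let $T \geq 1$ be an integer, $\lambda \geq 1$ and $H \geq 2$. For $s \in [-1,1]$, let $\mathcal{I}(s)$ be a family of at most $H$ dyadic intervals with lengths in $[2^{-T},1]$, depending on $s$ in a Borel manner. Let $\mathcal{I}_{k}(s)$ consist of those of length $\delta_{k}$, and put
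\begin{displaymath} w_{k} := \int_{-1}^{1} \#\mathcal{I}_{k}(s) \, ds, \qquad \Theta_{k}(z) := \{s : \Pi_{s}(z) \in \cup \mathcal{I}_{k}(s)\}. \end{displaymath}
Then the sets $X_{k} := \{z : |\Theta_{k}(z)| \geq a_{k}/H\}$ satisfy
\begin{displaymath} \sum_{k = 0}^{T} \mu(X_{k}) \lesssim p^{\log^{*} H}F(T) + H^{-1}\lambda^{2}\sum_{k = 0}^{T} w_{k}. \end{displaymath}
\end{proposition}

The trivial bound is $T + 1$. To improve on it, we show that most of $X_{k}$ lies in sticks of size $\delta_{k} \times \ell_{k}$, and that the slopes of the sticks through a typical point obey two constraints. The constraints limit the number of scales $k$ at which the point can belong to $X_{k}$.

\subsection{Points rich in two directions} The purpose of this subsection is to beat C\'ordoba's estimate by a power of the richness, with no loss depending on the scale. All lines here have slopes in $[-1,1]$. A point of $\Z^{2}$ is \emph{incident} to a line if their vertical distance is at most $3$. We need the planar two-ends Furstenberg inequality of Wang and Wu \cite[Theorem 2.1]{WW} in the following form.

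\begin{thm}\label{thm:WW} Let $\epsilon > 0$ and $r,M \geq 1$, and let $\mathcal{L}$ be a family of lines with $r^{-1}$-separated slopes. For $L \in \mathcal{L}$, let $Y(L) \subset \Z^{2}$ be a set of at least $M$ points incident to $L$, with $\diam Y(L) \leq 2r$ and
\begin{equation}\label{twoends} \#(Y(L) \cap B(z,r')) \leq 2(r'/r)^{\epsilon}\,\#Y(L), \qquad z \in \R^{2}, \ r' \geq 1. \end{equation}
Then $\#\bigcup_{L} Y(L) \gtrsim_{\epsilon} r^{-\epsilon}(M/r)^{1/2}\sum_{L} \#Y(L)$. \end{thm}

To obtain this form, sort the sets $Y(L)$ into boundedly overlapping discs of radius $\sim r$, and rescale each disc to unit size. Then apply the cited theorem with $\delta \sim r^{-1}$ and density $\sim M/r$, taking the two-ends exponents $\varepsilon_{1}$ to be a small multiple of $\epsilon$, and $\varepsilon_{2} = \epsilon\varepsilon_{1}$.

Call a measure $\sigma$ on lines \emph{spread} if the lines with slope in $A$ have measure at most $|A|$, for all Borel sets $A \subset [-1,1]$. Its total mass $\|\sigma\|$ is at most $2$, and the lines incident to two given points at distance $d$ have measure $\lesssim 1/d$.

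\begin{lemma}\label{lem:segment} Let $\eta \in (0,\tfrac{1}{10})$ and $\epsilon := \eta/100$, and let $N$ be large in terms of $\eta$. Let $\sigma$ be a spread measure on the lines with slopes in an interval $J$. Let $P \subset \Z^{2}$ have at least $N^{2 - \epsilon}$ points, each incident to a set of lines of measure $\geq 1/N$. Then there is $Y \subset P$, incident to a single line with slope in $J$, such that
\begin{displaymath} \#Y \geq N^{1 - \eta} \quad \text{and} \quad \diam Y \leq N^{1 + \eta}. \end{displaymath}
\end{lemma}

\begin{proof} We may assume $\#P \leq N^{2}$. Let $P(L)$ be the set of points of $P$ incident to $L$, so that $\int \#P(L) \, d\sigma \geq N^{1 - \epsilon}$. The lines with $\diam P(L) > N^{6}$ have measure $\lesssim N^{4} \cdot N^{-6}$, and contribute $O(1)$ to this integral. The lines with $\#P(L) < N^{1 - \epsilon}/4$ contribute at most $N^{1 - \epsilon}/2$. Discard both kinds.

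For each remaining $L$, choose a disc $B(z,r)$ with dyadic radius $r \in [1,2N^{6}]$ maximising $r^{-\epsilon}\#(P(L) \cap B(z,r))$, and put $Y(L) := P(L) \cap B(z,r)$. Then \eqref{twoends} holds, and
\begin{displaymath} \#Y(L) \gtrsim N^{-6\epsilon}\,\#P(L) \gtrsim N^{1 - 7\epsilon}. \end{displaymath}
If $2r \leq N^{1 + \eta}$ for some $L$, we are done. Otherwise, pigeonholing gives a set of lines $\mathcal{L}_{0}$ with a common radius $r > N^{1 + \eta}/2$, with $M \leq \#Y(L) < 2M$ for a common $M \gtrsim N^{1 - 7\epsilon}$, and with $M\sigma(\mathcal{L}_{0}) \gtrsim N^{1 - 8\epsilon}$. Since $\sigma$ is spread, $\mathcal{L}_{0}$ contains $\gtrsim r\sigma(\mathcal{L}_{0})$ lines with $r^{-1}$-separated slopes. Theorem \ref{thm:WW} yields
\begin{displaymath} N^{2} \geq \#P \gtrsim_{\epsilon} r^{1/2 - \epsilon}M^{1/2}N^{1 - 8\epsilon} \gtrsim N^{2 + \eta/2 - 13\epsilon}, \end{displaymath}
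which is false for large $N$. \end{proof}

\begin{lemma}\label{lem:bilinear} There is $c = c(t) > 0$ with the following property. Let $\nu$ be a measure on $\R^{2}$ with $\nu(B(z,r)) \lesssim r^{t}$ for $r \geq 1$. Let $\sigma_{1},\sigma_{2}$ be spread measures whose slopes lie in two intervals at distance $\geq \tfrac{1}{2}$. For $N \geq 1$, let $X$ be the set of $z \in \R^{2}$ such that, for both $i = 1,2$, the lines within vertical distance $1$ of $z$ have $\sigma_{i}$-measure $\geq 1/N$. Then
\begin{displaymath} \nu(X) \lesssim N^{2 - c}(\|\sigma_{1}\| + \|\sigma_{2}\|). \end{displaymath}
\end{lemma}

\begin{proof} Let $P_{0}$ be the set of $z \in \Z^{2}$ for which $z + [0,1)^{2}$ meets $X$. Each such point is incident to lines of $\sigma_{i}$-measure $\geq 1/N$, for $i = 1,2$. A line from the first family and a line from the second have $O(1)$ common incident points. Therefore
\begin{equation}\label{cordoba} \nu(X) \lesssim \#P_{0} \lesssim N^{2}\|\sigma_{1}\|\|\sigma_{2}\|. \end{equation}
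Put $\eta := (2 - t)/10$ and $\epsilon := \eta/100$. It suffices to show that $\nu(X) \lesssim N^{2 - \epsilon}$, and to take the geometric mean with \eqref{cordoba}. We may assume that $N$ is large.

Let $P$ consist of the points of $P_{0}$ whose squares have $\nu$-measure $\geq N^{-\epsilon}$. The other squares contribute $\lesssim N^{2 - \epsilon}$ by \eqref{cordoba}, so it is enough to prove that $\#P < 2N^{2 - \epsilon}$. Suppose not. Using Lemma \ref{lem:segment} with $\sigma_{1}$, remove sets $Y_{1},Y_{2},\ldots$ from $P$ until fewer than $N^{2 - \epsilon}$ points remain. Then apply the lemma with $\sigma_{2}$ to $\bigcup_{i} Y_{i}$, obtaining a set $Y$.

Since $\#(Y \cap Y_{i}) \lesssim 1$, the set $Y$ meets $\gtrsim N^{1 - \eta}$ of the disjoint sets $Y_{i}$. Consequently a disc of radius $2N^{1 + \eta}$ contains $\gtrsim N^{2 - 2\eta}$ points of $P$, and $N^{2 - 2\eta - \epsilon} \lesssim N^{(1 + \eta)t}$. This is false for large $N$, because $2 - t = 10\eta$. \end{proof}

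\subsection{A counting lemma} The next lemma is the source of $\log^{*}$ in the upper bound. Condition (i) limits how fast the slopes turn, and (ii) forbids them to stay in one place.

\begin{lemma}\label{lem:count} Let $K \geq 2$ and $\mathcal{A} \subset \{0,\ldots,T\}$. Let $s_{k}$, $k \in \mathcal{A}$, be real numbers such that
\begin{itemize}
\item[(i)] $|s_{j} - s_{k}| \leq K(j - k)^{2p}\,2^{(j - k)/p}a_{k}$ for all $k < j$ in $\mathcal{A}$;
\item[(ii)] $\#\{j \in \mathcal{A} : j \geq k, \ |s_{j} - s_{k}| \leq Da_{k}\} \leq D^{3}$ for all $k \in \mathcal{A}$ and all dyadic $D \geq K$.
\end{itemize}
Then $\#\mathcal{A} \lesssim p^{\log^{*} K}F(T)$. \end{lemma}

\begin{proof} For $k \in \mathcal{A}$, let $g(k)$ be the distance to the next element of $\mathcal{A}$, with $g(\max \mathcal{A}) := T$. Thus $\sum g(k) \leq 2T$. Let $R_{0} := \lceil C\log K \rceil$ with $C$ large.

We first claim that if $k \in \mathcal{A}$ and $R \geq R_{0}$ is an integer, then one of the first $2^{4R}$ elements $i \geq k$ of $\mathcal{A}$ either equals $\max \mathcal{A}$, or satisfies
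\begin{equation}\label{gap} g(i) \geq R + (p - 1 - 1/R)(i - k). \end{equation}
Suppose not. Since $a_{i} = 2^{-(i - k)(p - 1)/p}a_{k}$, condition (i) gives, for each of these elements,
\begin{displaymath} |s_{i + g(i)} - s_{i}| \leq K(R + p(i - k))^{2p}\,2^{R/p}\,2^{-(i - k)/(pR)}a_{k}. \end{displaymath}
The sum of these bounds is $\lesssim KR^{2p + 1}2^{R/p}a_{k}$, and so at most $2^{R}a_{k}$ if $C$ is large. This contradicts (ii) with $D = 2^{R}$, and proves the claim.

Define $R_{n + 1} := 2^{12R_{n}}$. Since $24R_{n + 1} \leq 2^{24R_{n}}$, we have
\begin{equation}\label{tower} \log^{*} R_{n} \leq n + \log^{*} K + O(1). \end{equation}
If $R_{0} > T$, the lemma follows from \eqref{tower} and $\#\mathcal{A} \leq T + 1$. Otherwise, let $n_{*}$ be the last index with $R_{n_{*}} \leq T$, and set
\begin{displaymath} u_{n} := \sum_{g(k) < R_{n}} g(k), \qquad v_{n} := \#\{k : g(k) \geq R_{n}\}, \qquad V_{n} := u_{n} + \sqrt{R_{n}}\,v_{n}. \end{displaymath}

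Fix $n < n_{*}$, and consider the elements $k$ with $g(k) < R_{n}$. For at most $2^{4R_{n}}v_{n + 1}$ of them, one of the first $2^{4R_{n}}$ elements $i \geq k$ has $g(i) \geq R_{n + 1}$. For every other $k$, the claim with $R = R_{n}$ provides $i > k$ satisfying \eqref{gap} and $R_{n} \leq g(i) < R_{n + 1}$. In that case
\begin{displaymath} [k,k + g(k)) \subset \Big[i - \frac{g(i)}{p - 1 - 1/R_{n}},\,i\Big). \end{displaymath}
The intervals on the left are disjoint, so
\begin{displaymath} u_{n} \leq \frac{u_{n + 1} - u_{n}}{p - 1 - 1/R_{n}} + R_{n}2^{4R_{n}}v_{n + 1}. \end{displaymath}
This rearranges to $(p - 1/R_{n})u_{n} \leq u_{n + 1} + pR_{n}2^{4R_{n}}v_{n + 1}$. Also $v_{n} \leq u_{n + 1}/R_{n} + v_{n + 1}$. As $\sqrt{R_{n + 1}} = 2^{6R_{n}}$, these two inequalities give
\begin{displaymath} (p - 1/R_{n})V_{n} \leq (1 + p/\sqrt{R_{n}})V_{n + 1}. \end{displaymath}
Since $\sum R_{n}^{-1/2} \lesssim 1$ and $V_{n_{*}} \leq 2T$, we conclude that $\#\mathcal{A} \leq V_{0} \lesssim p^{-n_{*}}T$. Finally, $T < R_{n_{*} + 1}$, so \eqref{tower} shows that $n_{*} \geq \log^{*} T - \log^{*} K - O(1)$. \end{proof}

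\subsection{Finding the sticks} We begin the proof of Proposition \ref{prop:upper}. Below, $H_{1},\ldots,H_{4}$ are numbers bounded by $H^{O(1)}$. A subset of $X_{k}$ is \emph{negligible} if its $\mu$-measure is $\lesssim H^{-1}\lambda^{2}w_{k}$. A \emph{$k$-strip} is a set $\Pi_{s}^{-1}(I)$ with $I \in \mathcal{I}_{k}(s)$. In this subsection $k$ is fixed, $\delta := \delta_{k}$, $a := a_{k}$, and $\mathcal{G}_{i}$ is the grid of intervals $2^{i}a \cdot [n,n + 1)$, $n \in \Z$.

\begin{claim}\label{c:narrow} For all $z \in X_{k}$ outside a negligible set, there is $J \in \mathcal{G}_{0}$ with
\begin{equation}\label{narrow} |\Theta_{k}(z) \cap J| \geq a/H_{1}. \end{equation}
\end{claim}

\begin{proof} Let $i \geq 1$ with $\alpha := 2^{i}a < 1$. Call $J \in \mathcal{G}_{i}$ \emph{rich} for $z$ if $|\Theta_{k}(z) \cap J| \geq a/(8Hi^{2})$. Call $z$ \emph{$i$-broad} if there are two rich intervals $J_{1},J_{2} \in \mathcal{G}_{i}$ at distance $\alpha$ or $2\alpha$.

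Fix such a pair of intervals, let $s_{0}$ be the centre of their convex hull, and consider
\begin{displaymath} A(x,y) := (2\alpha x/\delta,\,(y - s_{0}x)/\delta). \end{displaymath}
This map sends slope $s$ to $(s - s_{0})/(2\alpha)$. Thus $J_{1},J_{2}$ become subintervals of $[-1,1]$ at distance $\geq \tfrac{1}{2}$. By \eqref{par}, the measure $\nu := \alpha\delta^{-t}A\mu$ satisfies $\nu(B(z,r)) \lesssim r^{t}$ for $r \geq 1$.

For $n = 1,2$, take the counting measure on the central lines of the $k$-strips of slope $s$, and integrate it over $s \in J_{n}$ against $(2\alpha H)^{-1}ds$. Let $\sigma_{n}$ be the image of this measure under $A$; it is spread. Lemma \ref{lem:bilinear} with $N = 16H^{2}i^{2}2^{i}$ shows that the points for which both $J_{1}$ and $J_{2}$ are rich have $\mu$-measure
\begin{displaymath} \lesssim \frac{\delta^{t}}{\alpha} \cdot H^{4}i^{4}2^{(2 - c)i} \cdot \frac{1}{\alpha}\int_{J_{1} \cup J_{2}} \#\mathcal{I}_{k}(s) \, ds. \end{displaymath}
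Sum over the pairs, and use $\delta^{t}/a^{2} = \lambda^{2}$. The $i$-broad points have measure $\lesssim H^{4}i^{4}2^{-ci}\lambda^{2}w_{k}$. Hence there is $1 \leq i_{0} \lesssim \log H$ such that the points which are $i$-broad for some $i \geq i_{0}$ form a negligible set.

Let $z \in X_{k}$ be any other point. For the first $i \geq i_{0}$ with $2^{i}a \geq 1$, two adjacent intervals of $\mathcal{G}_{i}$ cover $\Theta_{k}(z)$ up to a null set. Now descend to level $i_{0}$. Two adjacent intervals of $\mathcal{G}_{i + 1}$ consist of four intervals of $\mathcal{G}_{i}$. As $z$ is not $i$-broad, we may keep two adjacent ones so that the other two are not rich. The measure of $\Theta_{k}(z)$ lost in the whole descent is at most $\sum_{i \geq 1} a/(4Hi^{2}) < a/(2H)$. So two intervals of $\mathcal{G}_{i_{0}}$ contain measure $\geq a/(2H)$, and \eqref{narrow} follows with $H_{1} := 2^{i_{0} + 2}H$. \end{proof}

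Let $\Theta_{k} := \{s : \mathcal{I}_{k}(s) \neq \emptyset\}$, and let $\mathcal{J}_{k}$ be the family of $J \in \mathcal{G}_{0}$ with $|\Theta_{k} \cap J| \geq a/H_{1}$. Then
\begin{equation}\label{arcs} \#\mathcal{J}_{k} \leq H_{1}w_{k}/a_{k}. \end{equation}
For $J \in \mathcal{J}_{k}$ with centre $s_{J}$, tile the plane by a grid of parallelograms of slope $s_{J}$, horizontal extent $\ell_{k}$ and vertical sides $\delta_{k}$. Let $\mathcal{S}_{J}$ be the family of tiles containing a point which satisfies \eqref{narrow}. These tiles are the \emph{$k$-sticks}. Each has $\mu$-measure $\lesssim m_{k}$, by \eqref{par}.

We bound their number. Pick one point $z$ satisfying \eqref{narrow} in each tile of $\mathcal{S}_{J}$. For each such $z$, the pairs $s,s' \in \Theta_{k}(z) \cap J$ with $|s - s'| \geq a/(4H_{1})$ have measure $\geq \tfrac{1}{2}(a/H_{1})^{2}$. On the other hand, a fixed pair $s,s' \in J$ with this separation gives at most $H^{2}$ pairs of $k$-strips, and the intersection of each pair meets $\lesssim H_{1}$ tiles. Double counting gives $\#\mathcal{S}_{J} \leq H_{2}$ for some $H_{2} \sim H^{2}H_{1}^{3}$. By \eqref{arcs} and \eqref{params},
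\begin{equation}\label{total} m_{k} \cdot \#\{k\text{-sticks}\} \leq H_{1}H_{2}\lambda^{2}w_{k}. \end{equation}

A \emph{piece} of a $k$-stick is a part obtained by repeatedly halving its horizontal extent. Put $H_{3} := HH_{1}H_{2}$, and call a piece of extent $l$ \emph{light} if its $\mu$-measure is less than $l\delta_{k}^{t - 1}/H_{3}$. The maximal light pieces of a stick are disjoint, so their union has measure $\leq m_{k}/H_{3}$. By \eqref{total}, the union of all light pieces is negligible.

Remove this union and the exceptional set of Claim \ref{c:narrow} from $X_{k}$, and call the remainder $X_{k}'$. For $z \in X_{k}'$, fix in a Borel manner a $k$-stick $S_{k}(z) \ni z$, and let $s_{k}(z)$ be its slope. No piece of $S_{k}(z)$ containing $z$ is light.

\subsection{Comparing different scales} It remains to verify the two hypotheses of Lemma \ref{lem:count} at most points.

\begin{claim}\label{c:turn} For $k < j$ and $D \geq 2$,
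\begin{displaymath} \mu(\{z \in X_{k}' \cap X_{j}' : |s_{k}(z) - s_{j}(z)| \geq D\delta_{k}/\ell_{j}\}) \lesssim H_{3}^{3}D^{-1/p}\lambda^{2}w_{j}. \end{displaymath}
\end{claim}

\begin{proof} Fix a $j$-stick $S$ of slope $s_{0}$ and a number $E \in \{D,2D,4D,\ldots\}$. Put $\alpha := E\delta_{k}/\ell_{j}$, and
\begin{displaymath} Z := \{z \in X_{k}' \cap X_{j}' : S_{j}(z) = S, \ \alpha \leq |s_{k}(z) - s_{0}| < 2\alpha\}. \end{displaymath}
By \eqref{total}, it suffices to show that $\mu(Z) \lesssim H_{3}^{2}E^{-1/p}m_{j}$. We may assume $Z \neq \emptyset$, so that $\alpha \leq 3$ and $\ell_{j}/E \geq \delta_{k}/3$.

Choose a maximal family $z_{1},\ldots,z_{n} \in Z$ whose $x$-coordinates $x_{1} < \ldots < x_{n}$ are $(4\ell_{j}/E)$-separated. Then $n \lesssim E$, and $\mu(Z) \lesssim nm_{j}/E$ by \eqref{par}. Let $R_{i}$ be the piece of $S_{k}(z_{i})$ containing $z_{i}$ whose extent lies in $(\ell_{j}/2,\ell_{j}]$. With $M := \ell_{j}\delta_{k}^{t - 1}$, we have $M/(2H_{3}) \leq \mu(R_{i}) \lesssim M$. All the $R_{i}$ lie in a parallelogram of extent $3\ell_{j}$ with vertical sides $\sim E\delta_{k}$. So $\mu(\bigcup R_{i}) \lesssim E^{t - 1}M$.

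Write $b_{i} := s_{k}(z_{i}) - s_{0}$. If $i \neq i'$ and $(x,y) \in R_{i} \cap R_{i'}$, then, since $z_{i},z_{i'} \in S$,
\begin{displaymath} |(b_{i} - b_{i'})(x - x_{i}) + b_{i'}(x_{i'} - x_{i})| = |b_{i}(x - x_{i}) - b_{i'}(x - x_{i'})| \leq 3\delta_{k}. \end{displaymath}
Here $|b_{i'}(x_{i'} - x_{i})| \geq 4|i - i'|\delta_{k}$ and $|x - x_{i}| \leq \ell_{j}$. It follows that $|b_{i} - b_{i'}| \geq |i - i'|\delta_{k}/\ell_{j}$. Thus $R_{i} \cap R_{i'}$ has extent $\lesssim \ell_{j}/|i - i'|$, and \eqref{par} gives $\mu(R_{i} \cap R_{i'}) \lesssim M/|i - i'|$. By Cauchy--Schwarz,
\begin{displaymath} (nM/H_{3})^{2} \lesssim \mu\Big(\bigcup_{i} R_{i}\Big)\sum_{i,i'} \mu(R_{i} \cap R_{i'}) \lesssim E^{t - 1}M \cdot nM\log E. \end{displaymath}
Therefore $\mu(Z) \lesssim H_{3}^{2}E^{t - 2}(\log E)\,m_{j}$, which suffices because $t - 2 = -2/p$. \end{proof}

\begin{claim}\label{c:fresh} For $z \in X_{k}'$ and $D \geq 1$, let $n_{k,D}(z)$ be the number of $j \geq k$ such that $z \in X_{j}'$ and $|s_{j}(z) - s_{k}(z)| \leq Da_{k}$. Then
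\begin{displaymath} \int_{X_{k}'} n_{k,D} \, d\mu \lesssim H_{3}^{2}D\lambda^{2}w_{k}. \end{displaymath}
\end{claim}

\begin{proof} For $J' \in \mathcal{J}_{j}$ we have $\mu(\cup \mathcal{S}_{J'}) \lesssim H_{2}\lambda^{2}a_{j} \leq H_{1}H_{2}\lambda^{2}|\Theta_{j} \cap J'|$. If $j \geq k$ and $|s_{J'} - s_{J}| \leq Da_{k}$, then $J' \subset B(s_{J},2Da_{k})$. Hence the integral is
\begin{displaymath} \lesssim H_{1}H_{2}\lambda^{2}\sum_{J \in \mathcal{J}_{k}} \sum_{j \geq k} |\Theta_{j} \cap B(s_{J},2Da_{k})|. \end{displaymath}
Each slope belongs to at most $H$ of the sets $\Theta_{j}$, so the inner sum is $\leq 4HDa_{k}$. Now use \eqref{arcs}. \end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}] Let $H_{4} := (HH_{3}^{3})^{p}$. Apply Claim \ref{c:turn} with $D = H_{4}(j - k)^{2p}$ and sum over $k < j$. Since $\delta_{k}/\ell_{j} = 2^{(j - k)/p}a_{k}$, every $z \in X_{j}'$ outside a negligible set satisfies
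\begin{displaymath} |s_{j}(z) - s_{k}(z)| \leq H_{4}(j - k)^{2p}\,2^{(j - k)/p}a_{k} \quad \text{for all } k < j \text{ with } z \in X_{k}'. \end{displaymath}
By Claim \ref{c:fresh} and Markov's inequality, every $z \in X_{k}'$ outside a negligible set satisfies $n_{k,D}(z) \leq D^{3}$ for all dyadic $D \geq H_{4}$.

Let $X_{k}''$ be what remains of $X_{k}'$ after both removals. For each $z$, Lemma \ref{lem:count} applies to $\mathcal{A} = \{k : z \in X_{k}''\}$ with $K = H_{4}$, and $\log^{*} H_{4} \leq \log^{*} H + O(1)$. Integrating in $z$ gives $\sum_{k} \mu(X_{k}'') \lesssim p^{\log^{*} H}F(T)$. Since each $X_{k} \setminus X_{k}''$ is negligible, the proof is complete. \end{proof}

\section{Proofs of Theorems \ref{thm:main}--\ref{thm:weak}}\label{s:proofs}

Write $\psi(u) := \Phi(u)/u^{p}$, so that $\Phi(u)^{2 - t}u^{-3} = \psi(u)^{2/p}u^{-1}$. For any fixed $b,q > 1$, the integral of $p^{-\log^{*} u}u^{-1}$ over $[b^{q^{n}},b^{q^{n + 1}}]$ is comparable to $F(q^{n})$. By monotonicity, the integrals in Theorems \ref{thm:main} and \ref{thm:strips} therefore converge if and only if, respectively,
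\begin{equation}\label{series} \sum_{n} F(q^{n})\,\psi(b^{q^{n}})^{2/p} < \infty \quad \text{and} \quad \sum_{n} F(q^{n})\,\varphi(b^{-q^{n}})^{-2} < \infty. \end{equation}
By \eqref{mono}, membership of a compactly supported measure in $L^{\Phi}$ is unaffected by dilations and by multiplication by constants. Likewise, the finiteness of $\mathfrak{J}(\varphi)$ is unaffected by replacing $\varphi(r)$ with $\varphi(cr)$ for small $r$. So we may work with $\Pi_{s}$, and in the parts (a) we may normalise $\mu$ as in Theorem \ref{thm:weak}.

\subsection{The counterexamples} An infinite sequence of configurations of levels $0,1,2,\ldots$, each refining the previous one, determines a measure as follows. For $x \in [0,1]$ not a dyadic rational, the sticks of level $k$ cut the vertical line over $x$ in $2^{k}$ segments of length $\rho^{k}$, at mutual distances $\gtrsim \rho^{k}$. Let $\mu_{x}$ be the probability measure giving mass $2^{-k}$ to each of these segments, for every $k$. Set $\mu := \int_{0}^{1} \mu_{x} \, dx$.

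\begin{lemma}\label{lem:regular} The measure $\mu$ is Ahlfors $t$-regular, and $\mu(S) = m(S)$ for every stick $S$ of the construction. \end{lemma}

\begin{proof} The second statement is immediate. A disc of radius $\rho^{k}$ has $\mu_{x}$-measure $\lesssim 2^{-k}$ for each $x$, and therefore $\mu$-measure $\lesssim \rho^{k}2^{-k} = \rho^{kt}$. Conversely, each $z \in \spt \mu$ lies in a stick of level $k$, whose base has length $\gtrsim \rho^{k}$ and whose slope lies in $[-1,1]$. The part of this stick within distance $O(\rho^{k})$ of $z$ has measure $\gtrsim \rho^{k}2^{-k}$. \end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main}(b) and \ref{thm:strips}(b)] Let $T_{n} := Q^{n}$, and let $\lambda_{n} \geq 1$ be any sequence with
\begin{equation}\label{diverge} \sum_{n} F(T_{n})\lambda_{n}^{-2} = \infty. \end{equation}
The terms with $\lambda_{n} > T_{n}$ have a finite sum. So for the large indices $n$ with $\lambda_{n} \leq T_{n}$, we can choose closed intervals $J_{n} \subset [-1,1]$ with $|J_{n}| \leq c_{0}F(T_{n})\lambda_{n}^{-2}$ which cover every point of $[-1,1]$ infinitely often. For these $n$, pass from level $T_{n - 1}$ to level $T_{n}$ by Proposition \ref{prop:block}. At all other levels, split without changing slopes.

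Let $\mu$ be the resulting measure. For every $s \in [-1,1]$, there are infinitely many $n$ with $\lambda_{n} \leq T_{n}$ for which some $k \in [T_{n}/2,T_{n}]$ and some interval $I$ satisfy
\begin{equation}\label{peak} |I| = C\rho^{k} \quad \text{and} \quad \Pi_{s}\mu(I) \geq \tfrac{1}{2}\lambda_{n}\rho^{kt/2}, \end{equation}
where $C \geq 1$ is a constant.

For Theorem \ref{thm:main}(b), take $\lambda_{n} := \max\{1,\psi(\rho^{-T_{n}})^{-1/p}\}$ for large $n$. Then \eqref{diverge} holds, because the first series in \eqref{series} diverges. Suppose that $\Pi_{s}\mu$ has a density $f$, and let $I$ be as in \eqref{peak}. The average of $f$ on $I$ is at least $2u$, where $u := \lambda_{n}\rho^{-k/p}/(4C)$. For large $n$, the number $u$ is large, and $u \leq \rho^{-T_{n}}$. The integral of $f$ over $I \cap \{f \geq u\}$ is at least $u|I|$, so \eqref{mono} gives
\begin{displaymath} \int_{I} \Phi(f) \geq |I|\Phi(u) \gtrsim \lambda_{n}^{p}\,\psi(\rho^{-T_{n}}) \geq 1. \end{displaymath}
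Since the intervals $I$ are arbitrarily short, $\Phi(f)$ is not integrable.

For Theorem \ref{thm:strips}(b), take $\lambda_{n} := \omega_{n}\varphi(\rho^{T_{n}})$, where $\omega_{n} \geq 1$ tends to infinity slowly enough for \eqref{diverge} to hold. Then \eqref{peak} gives $\Pi_{s}\mu(I) \gtrsim \omega_{n}|I|^{t/2}\varphi(|I|)$.

In both cases, the average of $\mu$ and its reflection in the diagonal is still Ahlfors $t$-regular, and it handles all directions. \end{proof}

\begin{remark}\label{rem:sharp} Apply Proposition \ref{prop:block} once, with $J = [-1,1]$ and $\lambda \sim F(T)^{1/2}$, and spread the mass of each level $T$ stick uniformly over it. This measure has Frostman constant $\lesssim 1$, and its projections are $\lesssim \rho^{-T}$ pointwise. By \eqref{served} and H\"older's inequality, $\|\Pi_{s}\mu\|_{L^{p}} \gtrsim F(T)^{1/2}$ for all $s \in [-1,1]$. Thus the dependence on $U$ in Theorem \ref{thm:weak} cannot be improved. \end{remark}

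\subsection{Haar coefficients} Let $\mu$ be as in Theorem \ref{thm:weak}, and return to the notation \eqref{params}. Let $\E_{k}$ denote averaging over the dyadic intervals of length $\delta_{k}$. For $0 \leq \nu \leq \mu$ and a dyadic interval $I$ with halves $I_{-},I_{+}$, put
\begin{displaymath} \kappa_{I}(s;\nu) := |I|^{-t/2}\,|\Pi_{s}\nu(I_{-}) - \Pi_{s}\nu(I_{+})|, \qquad \kappa_{I}(s) := \kappa_{I}(s;\mu). \end{displaymath}

We first record the classical $L^{2}$ estimate. For $R > 0$,
\begin{displaymath} \int_{|\zeta| \leq R} |\hat{\nu}(\zeta)|^{2} \, d\zeta \lesssim R^{2}\iint e^{-R^{2}|z - z'|^{2}} \, d\nu(z) \, d\nu(z') \lesssim R^{2 - t}\nu(\R^{2}). \end{displaymath}
Since $\widehat{\Pi_{s}\nu}(\xi) = \hat{\nu}(-s\xi,\xi)$, a change of variables gives
\begin{displaymath} \int_{-1}^{1}\int_{|\xi| \sim R} |\widehat{\Pi_{s}\nu}(\xi)|^{2} \, d\xi \, ds \lesssim R^{1 - t}\nu(\R^{2}). \end{displaymath}
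In particular $\Pi_{s}\nu \in L^{2}$ for almost every $s$. For $f \in L^{2}$ we have
\begin{displaymath} \|f - \E_{k}f\|_{2}^{2} \leq \frac{1}{\delta_{k}}\int_{|h| \leq \delta_{k}} \|f(\cdot + h) - f\|_{2}^{2} \, dh \lesssim \int \min\{1,\delta_{k}|\xi|\}^{2}|\hat{f}(\xi)|^{2} \, d\xi. \end{displaymath}
Summing over dyadic $R$, we obtain
\begin{equation}\label{tail} \int_{-1}^{1} \|\Pi_{s}\nu - \E_{k}\Pi_{s}\nu\|_{2}^{2} \, ds \lesssim \delta_{k}^{t - 1}\nu(\R^{2}). \end{equation}
On an interval $I$ of length $\delta_{k}$, the function $|(\E_{k + 1} - \E_{k})\Pi_{s}\nu|$ equals $\kappa_{I}(s;\nu)|I|^{-1/p}$. Hence \eqref{tail} implies
\begin{equation}\label{haar} \int_{-1}^{1} \sum_{|I| = \delta_{k}} \kappa_{I}(s;\nu)^{2} \, ds \lesssim \nu(\R^{2}). \end{equation}

\begin{lemma}\label{lem:coeff} Let $T,n \geq 1$ be integers and $\lambda \geq 1$. Let $\Theta$ be the set of $s \in [-1,1]$ for which at least $n$ dyadic intervals with $2^{-T} \leq |I| \leq 1$ satisfy $\kappa_{I}(s) \geq \lambda$. Then
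\begin{equation}\label{coeff} |\Theta| \lesssim n^{-1}p^{\log^{*} n}F(T)\lambda^{-2}. \end{equation}
\end{lemma}

\begin{proof} For $s \in \Theta$, let $\mathcal{I}(s)$ consist of the first $n$ such intervals in a fixed enumeration. For other $s$, let it be empty. In the notation of Proposition \ref{prop:upper}, $w := \sum_{k} w_{k} = n|\Theta|$.

Put $G_{k}(z) := |\Theta_{k}(z)|/a_{k}$, and split $\mu = \mu' + \mu''$, where $\mu'$ is the restriction to $\{G_{k} \geq 1\}$. Using Cauchy--Schwarz and \eqref{haar} for $\mu'$, and Fubini for $\mu''$,
\begin{align*} \lambda w_{k} & \leq \int_{-1}^{1} \sum_{I \in \mathcal{I}_{k}(s)} \big(\kappa_{I}(s;\mu') + \delta_{k}^{-t/2}\,\Pi_{s}\mu''(I)\big) \, ds \\
& \lesssim w_{k}^{1/2}\mu(\{G_{k} \geq 1\})^{1/2} + \frac{1}{\lambda}\int_{\{G_{k} < 1\}} G_{k} \, d\mu. \end{align*}
It follows that
\begin{displaymath} \lambda^{2}w_{k} \lesssim \int \min\{G_{k},1\} \, d\mu \lesssim \sum_{i \geq 0} 2^{-i}\mu(\{G_{k} \geq 2^{-i}\}). \end{displaymath}
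Sum over $k$, and for each $i$ apply Proposition \ref{prop:upper} with $H = 2^{i}H_{0}n$, where $H_{0} \geq 2$ is a constant. This gives
\begin{displaymath} \lambda^{2}w \lesssim F(T)\sum_{i \geq 0} 2^{-i}p^{\log^{*}(2^{i}H_{0}n)} + H_{0}^{-1}\lambda^{2}w. \end{displaymath}
For $H_{0}$ large, the last term can be absorbed on the left. The sum over $i$ is then $\lesssim p^{\log^{*} n}$. \end{proof}

\begin{proposition}\label{prop:Lp} Let $f_{s}$ be the density of $\Pi_{s}\mu$. For all integers $T \geq 1$ and all $\Lambda > 0$,
\begin{displaymath} |\{s \in [-1,1] : \|\E_{T}f_{s}\|_{p} > \Lambda\}| \lesssim F(T)\Lambda^{-2}. \end{displaymath}
\end{proposition}

\begin{proof} Since $F(T) \gtrsim 1$, we may assume that $\Lambda^{2} \geq \max\{1,F(T)\}$. Fix $q \in (2,p)$. For dyadic $n$, consider \eqref{coeff} with $\lambda = \Lambda n^{-1/q}$. It remains valid if this $\lambda$ is less than $1$. Indeed, in that case $n \geq F(T) \gtrsim \sqrt{T}$, so $p^{\log^{*} n}F(T) \gtrsim T$, and \eqref{coeff} follows from \eqref{haar} and Chebyshev's inequality.

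Sum these estimates over dyadic $n$, using $2/q < 1$. Outside a set of slopes of measure $\lesssim F(T)\Lambda^{-2}$, the $n$th largest of the numbers $\kappa_{I}(s)$, $2^{-T} \leq |I| \leq 1$, is less than $\Lambda n^{-1/q}$ for every dyadic $n$.

Now $|\E_{T}f_{s}| \leq \E_{0}f_{s} + \sum_{I} \kappa_{I}(s)|I|^{-1/p}\mathbf{1}_{I}$. For any $n$ distinct dyadic intervals, the sum $\sum |I|^{-1/p}\mathbf{1}_{I}$ is pointwise comparable to its largest term, so its $L^{p}$ norm is $\lesssim n^{1/p}$ (a familiar fact about the Haar basis, see \cite{Te}). Group the intervals whose coefficients have rank in $[n,2n)$. Outside the exceptional set,
\begin{displaymath} \|\E_{T}f_{s}\|_{p} \lesssim 1 + \sum_{n \text{ dyadic}} \Lambda n^{1/p - 1/q} \lesssim \Lambda. \end{displaymath}
Rescaling $\Lambda$ by a constant finishes the proof. \end{proof}

\subsection{The positive results}

\begin{proof}[Proof of Theorem \ref{thm:weak}] We may assume $\Lambda \geq 1$. Let $T := \lceil p\log U \rceil$, so that $F(T) \sim p^{-\log^{*} U}\log U$. Since $\min\{f_{s},U\} \leq \E_{T}f_{s} + \min\{|f_{s} - \E_{T}f_{s}|,U\}$,
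\begin{displaymath} \|\min\{f_{s},U\}\|_{p}^{p} \lesssim \|\E_{T}f_{s}\|_{p}^{p} + U^{p - 2}\|f_{s} - \E_{T}f_{s}\|_{2}^{2}. \end{displaymath}
Proposition \ref{prop:Lp} handles the first term. By \eqref{tail} and $p - 2 = p(t - 1)$, the second term has integral $\lesssim 1$ over $s \in [-1,1]$. So it exceeds $\Lambda^{p}$ only on a set of measure $\lesssim \Lambda^{-p} \leq \Lambda^{-2}$. \end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)] Let $U_{n} := 2^{2^{n}}$. For large $n$,
\begin{displaymath} \int_{\{U_{n - 1} < \pi_{\theta}\mu \leq U_{n}\}} \Phi(\pi_{\theta}\mu) \leq Z_{n}(\theta) := \psi(U_{n - 1})\,\|\min\{\pi_{\theta}\mu,U_{n}\}\|_{p}^{p}. \end{displaymath}
Theorem \ref{thm:weak} gives $\mathcal{H}^{1}(\{Z_{n} > v\}) \lesssim \epsilon_{n}v^{-2/p}$ for $v > 0$, where $\epsilon_{n} := F(2^{n})\psi(U_{n - 1})^{2/p}$. As $2/p < 1$, this implies $\int \min\{Z_{n},1\} \, d\mathcal{H}^{1} \lesssim \epsilon_{n}$. The sequence $\epsilon_{n}$ is summable by \eqref{series}, so $\sum_{n} Z_{n}(\theta) < \infty$ for almost every $\theta$. Bounded values of the density contribute a finite amount, since $\pi_{\theta}\mu$ has compact support. \end{proof}

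\begin{proof}[Proof of Theorem \ref{thm:strips}(a)] Let $r_{n} := 2^{-2^{n}}$. By Proposition \ref{prop:Lp}, \eqref{series} and the Borel--Cantelli lemma, $\|\E_{2^{n}}f_{s}\|_{p} = o(\varphi(r_{n - 1}))$ for almost every $s$. If $I$ is a dyadic interval with $r_{n} \leq |I| \leq r_{n - 1}$, H\"older's inequality gives
\begin{displaymath} \Pi_{s}\mu(I) = \int_{I} \E_{2^{n}}f_{s} \leq |I|^{t/2}\,\|\E_{2^{n}}f_{s}\|_{p} = o(|I|^{t/2}\varphi(|I|)). \end{displaymath}
An arbitrary interval of length $r$ is covered by $O(1)$ dyadic intervals with length in $[r,2r)$, and the theorem follows. \end{proof}

\end{document}
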